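\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

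\title{On the parameters of $m$-ovoids of the hyperbolic quadrics $\Q^+(7,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime power $q$, $m$-ovoids of $\Q^+(7,q)$ are constructed for all $m$ with $q\le m\le q^3+q^2+1$ and for all possible even $m$. Every possible $m$ is shown to occur whenever the quadric has an ovoid, in particular when $q$ is a prime or $q\not\equiv 1\pmod 6$. A conjecture of Pavese and Zou on $\Q(8,q)$ is also proved. The main tool is the exchange of a solid with its polar solid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $V$ be a vector space over the finite field $\F_q$, equipped with a non-singular quadratic form. The singular points of $\PG(V)$ form a quadric, and the largest subspaces lying on it are its {\it generators}. Following Thas \cite{Thas89} and Shult and Thas \cite{ST94}, a set of points of the quadric is an {\it $m$-ovoid} if every generator contains exactly $m$ of them. An {\it ovoid} is a $1$-ovoid. We refer to \cite{BKLP07} for the general theory and for the links with strongly regular graphs and two-weight codes. The basic question is which values of $m$ occur in a given polar space; see \cite{Zou} for recent progress in the symplectic case.

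The hyperbolic quadrics $\Q^+(3,q)$ and $\Q^+(5,q)$ are disjoint unions of ovoids, so the first open case among hyperbolic quadrics is $\Q^+(7,q)$. Its generators have
\[
n=q^3+q^2+q+1
\]
points, and the complement of an $m$-ovoid is an $(n-m)$-ovoid. By work of Kantor \cite{Kantor} and of Conway, Kleidman and Wilson \cite{CKW}, among others, $\Q^+(7,q)$ has an ovoid except possibly when $q\equiv 1\pmod 6$ and $q$ is not a prime. An ovoid yields $m$-ovoids for $m\le q+1$ \cite[Section 4.1]{PZ}.

Several further values are known. The sections $\Q^-(5,q)$ and $\Q(6,q)$ have $m=q+1$ and $m=q^2+q+1$. Their own $m$-ovoids are $m$-ovoids of $\Q^+(7,q)$, which gives for instance $m=(q+1)/2$ for odd $q$ \cite{CP05}. All multiples of $q+1$ arise by field reduction from a partition of the Hermitian surface into ovoids \cite{BW}. Adriaensen, De Beule, Grimaldi and Mannaert \cite{ADGM} obtained $(q+1)$-ovoids for odd $q$ by glueing subsets of two sections $\Q^-(5,q)$, and found $m$-ovoids of $\Q^+(7,3)$ for $m\in\{2,4,6,8,10\}$. The examples with a transitive irreducible group are treated in \cite{FLT}. Finally, Pavese and Zou \cite{PZ} constructed a $(q^2+q+1)$-ovoid admitting $\PGL(3,q)$ for $q\equiv 1\pmod 3$. They conjectured that $\Q(8,q)$, $q>2$, has a $(q^2+q+1)$-ovoid lying in no hyperplane.

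In this paper, we show that for every $q$ the quadric $\Q^+(7,q)$ has $m$-ovoids for all $m$ with $q\le m\le n-q$ and for all even $m\le n$. In particular, it always has a $2$-ovoid. We deduce that all values of $m$ occur if and only if $m=1$ occurs (Theorem \ref{main}). This answers the existence question completely when $q$ is a prime or $q\not\equiv 1\pmod 6$. For the other $q$, at most $q-1$ values of $m$ are left undecided, and $m=1$ is one of them. The tools are collected in Section \ref{sec_pre} and the constructions are given in Section \ref{sec_main}. In Section \ref{concluding} we prove the conjecture of Pavese and Zou, by means of a $\PGL(3,q)$-invariant set of which their example is a hyperplane section. We close with an extension to higher rank and an open problem.

It will be convenient to allow integer multiplicities, as in the theory of weighted intriguing sets \cite{BDI}.

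\begin{definition}
A {\it weighted $m$-ovoid} of a quadric is an integer-valued function on its points whose sum over every generator is $m$. For a point set or subspace $A$, we write $[A]$ for the characteristic function of the set of points of the quadric lying in $A$.
\end{definition}

Thus the $m$-ovoids are the weighted $m$-ovoids with values in $\{0,1\}$.

\section{Preliminaries}\label{sec_pre}

All dimensions are vector space dimensions. A subspace is identified with its set of projective points, and $|A|$ denotes the number of projective points of $A$. In Sections \ref{sec_pre} and \ref{sec_main}, $V$ has dimension $8$ and carries a hyperbolic quadratic form $Q$, with polarity $\perp$ and quadric $\Q=\Q^+(7,q)$.

\subsection{Subspaces, cones and ovoids}

The first two lemmas are elementary. Exchanges of this kind are familiar from the reversal of a regulus in a spread, and from the derivation of $m$-ovoids in \cite{Kelly07} and \cite[Construction 5.1]{CPS}.

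\begin{lemma}\label{lem_sub}
Let $U$ be a subspace of $V$.
\begin{enumerate}
\item[(i)] If $\dim U=4$, then $[U^\perp]-[U]$ is a weighted $0$-ovoid of $\Q$.
\item[(ii)] If $\dim U=5$, then $[U]-q[U^\perp]$ is a weighted $1$-ovoid of $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A generator $G$ satisfies $G=G^\perp$, so $G\cap U^\perp=(G+U)^\perp$. Hence
\begin{equation}\label{dim}
\dim(G\cap U)=\dim U-4+\dim(G\cap U^\perp).
\end{equation}
This gives $|G\cap U|=|G\cap U^\perp|$ in case (i), and $|G\cap U|=1+q|G\cap U^\perp|$ in case (ii).
\end{proof}

For $P\in\Q$, the lines of $\Q$ through $P$ are the points of a quadric $\Q^+(5,q)$ in $P^\perp/P$.

\begin{lemma}\label{lem_cone}
Let $\cJ$ be a $j$-ovoid of this quadric, and let $\cC$ be the set of points other than $P$ on the lines in $\cJ$. Then $[\cC]-j(q-1)[P]$ is a weighted $j$-ovoid of $\Q$.
\end{lemma}
\begin{proof}
A generator through $P$ contains $j$ lines of $\cJ$, and hence $qj$ points of $\cC$. If $G$ is a generator not through $P$, then $G\cap P^\perp$ projects bijectively onto a generator of $\Q^+(5,q)$, so $|G\cap\cC|=j$.
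\end{proof}

We shall use the following two known results.

\begin{theorem}[\cite{Den72,Beu74}]\label{packing}
For every $q$, the lines of $\PG(3,q)$ can be partitioned into $q^2+q+1$ spreads, at least one of which is regular.
\end{theorem}

The Klein correspondence turns spreads into ovoids of $\Q^+(5,q)$, and regular spreads into solid sections $\Q^-(3,q)$. All such sections are equivalent by Witt's theorem. Therefore {\it for $1\le j\le q^2+q$ there is a $j$-ovoid of $\Q^+(5,q)$ disjoint from any prescribed section $\Q^-(3,q)$.}

\begin{theorem}[{\cite{Kantor,CKW}; see \cite[Table 7.3]{HT16}}]\label{ovoids}
If $q$ is even, or a prime, or congruent to $0$ or $2$ modulo $3$, then $\Q^+(7,q)$ has an ovoid.
\end{theorem}

The next observation is recorded in \cite[Section 4.1]{PZ}. We include the short proof.

\begin{lemma}\label{lem_disj}
If $\Q$ has an ovoid, then it has $q+1$ pairwise disjoint ovoids.
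\end{lemma}
\begin{proof}
Take $V=\F_{q^2}^4$ and $Q(x)=\sum_i x_i^{q+1}$. The group $\F_{q^2}^*/\F_q^*$ of order $q+1$ acts semiregularly on $\Q$ by multiplication, and its orbits are lines of $\Q$. An ovoid has at most one point on each of these lines, so its images under the group are pairwise disjoint.
\end{proof}

\subsection{A partition of $\PG(3,q)$ into elliptic quadrics}\label{sec_fib}

In this subsection $q$ is odd. Choose $\gamma\in\F_{q^4}$ such that $\gamma^2$ is a non-square of $\F_{q^2}$. Then $\gamma^{q^2}=-\gamma$, and $\nu=\gamma^{q^2+1}=-\gamma^2$ is also a non-square of $\F_{q^2}$. On the $\F_q$-space $W=\F_{q^4}$ consider the non-degenerate symmetric form
\[
B_W(w,z)=\Tr_{q^4/q}(\gamma wz).
\]
The quadratic form $\frac12B_W(w,w)$ vanishes on $\F_{q^2}$, so it is hyperbolic. Denote by $\ell^*$ the polar of a line $\ell$ of $\PG(W)$ with respect to $B_W$. For $\alpha\in\F_{q^2}^*$ put
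\[
\cE_\alpha=\{\la w\ra\in\PG(W): \Tr_{q^2/q}(\alpha w^{q^2+1})=0\}.
\]
This set depends only on the coset $\alpha\F_q^*$. The map $w\mapsto w^{q^2+1}$ is $(q^2+1)$-to-one from $\F_{q^4}^*$ onto $\F_{q^2}^*$, and $\Tr_{q^2/q}$ has a one-dimensional kernel. So the $q+1$ sets $\cE_\alpha$ partition $\PG(W)$, and each has $q^2+1$ points. The form defining $\cE_\alpha$ has the non-degenerate polar form $b_\alpha(w,z)=\Tr_{q^4/q}(\alpha w^{q^2}z)$, so $\cE_\alpha$ is an elliptic quadric. This is the partition of \cite{Ebert}.

\begin{lemma}\label{lem_fib}
The map $\cE_\alpha\mapsto\cE_{\nu/\alpha}$ is an involution without fixed elements on this partition. For every line $\ell$ of $\PG(W)$,
\begin{equation}\label{two}
|\ell\cap\cE_\alpha|+|\ell^*\cap\cE_{\nu/\alpha}|=2.
\end{equation}
\end{lemma}
\begin{proof}
If $\cE_\alpha=\cE_{\nu/\alpha}$, then $\nu\in\alpha^2\F_q^*$. This is impossible, since the elements of $\F_q^*$ are squares in $\F_{q^2}$.

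The $\F_q$-linear bijection $\phi(w)=\alpha w^{q^2}/\gamma$ satisfies
\[
B_W(\phi(w),z)=b_\alpha(w,z),\qquad (\nu/\alpha)\,\phi(w)^{q^2+1}=\alpha w^{q^2+1}.
\]
Hence $\phi(\cE_\alpha)=\cE_{\nu/\alpha}$ and $\phi(\ell')=\ell^*$, where $\ell'$ is the polar of $\ell$ with respect to $\cE_\alpha$. The left side of \eqref{two} therefore equals $|\ell\cap\cE_\alpha|+|\ell'\cap\cE_\alpha|$. This number is $2$, because the polarity of an elliptic quadric of $\PG(3,q)$ interchanges secant and external lines and permutes the tangent lines.
\end{proof}

\section{The constructions}\label{sec_main}

The orthogonal sum of two anisotropic $2$-dimensional spaces is hyperbolic. We may therefore fix a decomposition
\[
V=W\perp X\perp Y,
\]
where $W$ is hyperbolic of dimension $4$, and $X$, $Y$ are anisotropic of dimension $2$.

\subsection{Disjoint $2$-ovoids}

Let $q$ be odd and identify $W$ with the quadratic space of Subsection \ref{sec_fib}. Set
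\[
\cM_\alpha=\{\la w+x\ra\in\Q: \la w\ra\in\cE_\alpha,\ x\in X\}\ \cup\ \{\la w+y\ra\in\Q: \la w\ra\in\cE_{\nu/\alpha},\ y\in Y\}.
\]
Like the $(q+1)$-ovoids of \cite{ADGM}, this set lies in the union of two sections $\Q^-(5,q)$, namely those by $Y^\perp=W\perp X$ and $X^\perp=W\perp Y$. Here the number of points that each part contributes to a generator varies, and only the sum is constant.

\begin{proposition}\label{prop_two}
If $q$ is odd, then every $\cM_\alpha$ is a $2$-ovoid, and $\Q$ has $(q+1)/2$ pairwise disjoint $2$-ovoids.
\end{proposition}
\begin{proof}
Let $G$ be a generator. Since $G\cap X=G\cap Y=0$, equation \eqref{dim} shows that $G\cap Y^\perp$ and $G\cap X^\perp$ are lines. For the same reason, the orthogonal projection onto $W$ is injective on each of them. Let $\ell_1$ and $\ell_2$ be their images.

Any two vectors $w_1+x\in G\cap Y^\perp$ and $w_2+y\in G\cap X^\perp$ are orthogonal, and this means that $B_W(w_1,w_2)=0$. Hence $\ell_2=\ell_1^*$. The two parts of $\cM_\alpha$ are disjoint because $\cE_\alpha\cap\cE_{\nu/\alpha}=\emptyset$. By Lemma \ref{lem_fib},
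\[
|G\cap\cM_\alpha|=|\ell_1\cap\cE_\alpha|+|\ell_1^*\cap\cE_{\nu/\alpha}|=2.
\]
Now take one $\alpha$ for each of the $(q+1)/2$ pairs $\{\cE_\alpha,\cE_{\nu/\alpha}\}$. The corresponding sets $\cM_\alpha$ have pairwise disjoint projections onto $\PG(W)$, so they are pairwise disjoint.
\end{proof}

\subsection{The range $m\ge q$}

From now on $q$ is arbitrary. We shall add up weighted ovoids whose values lie in $\{0,1\}$ outside a fixed line $L$ of $\Q$. The values on $L$ will then be corrected by passing weight from each point of $L$ to the next.

Write $W=L\oplus L'$, where $L$ and $L'$ are lines of $\Q$. Then $L^\perp=L\oplus X\oplus Y$. Let $P_i=\la p_i\ra$, $0\le i\le q$, be the points of $L$. Let $p_i'$ span $P_i^\perp\cap L'$, so that $P_i^\perp=L^\perp\oplus\la p_i'\ra$. Put
\[
\cA_i=\Q\cap(P_i^\perp\setminus L^\perp).
\]
For $h\ne i$ we have $P_h^\perp\cap P_i^\perp=L^\perp$, so $\cA_i$ is disjoint from $P_h^\perp$, and in particular from $\cA_h$.

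Set $(X_i,Y_i)=(X,Y)$ for even $i$, and $(X_i,Y_i)=(Y,X)$ for odd $i$. For $y\in Y_i$ define
\[
U_i(y)=L\oplus X_i\oplus\la p_i'+y\ra,\qquad \cB_i(y)=\cA_i\cap U_i(y).
\]
We call the sets $\cB_i(y)$ {\it blocks}. Every point of $\cA_i$ has a unique representative in $p_i'+L^\perp$, so the $q^2$ blocks $\cB_i(y)$, $y\in Y_i$, partition $\cA_i$.

\begin{lemma}\label{lem_block}
We have $\Q\cap U_i(y)=\cB_i(y)\cup L$ and $\Q\cap U_i(y)^\perp=\{P_i\}$. Consequently, $[\cB_i(y)]+[L]-q[P_i]$ is a weighted $1$-ovoid.
\end{lemma}
\begin{proof}
Since $X_i$ and $Y_i$ are anisotropic and orthogonal to $L$, each of $L\oplus X_i$ and $L\oplus Y_i$ meets $\Q$ exactly in $L$. The first equality now follows from $U_i(y)\subseteq P_i^\perp$ and $U_i(y)\cap L^\perp=L\oplus X_i$. The space $U_i(y)^\perp$ consists of the vectors of $L\oplus Y_i$ orthogonal to $p_i'+y$, and $P_i$ is the only point of $L$ with this property. This proves the second equality. The last assertion is Lemma \ref{lem_sub}(ii).
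\end{proof}

The following lemma moves weight from $P_{i-1}$ to $P_i$.

\begin{lemma}\label{lem_switch}
Let $1\le i\le q$, $y\in Y_i$ and $0\le a\le q$. There are sets $\cR\subseteq\cB_i(y)$ and $\cR'\subseteq\cB_{i-1}(0)$ such that
\[
[\cR']-[\cR]+a[P_i]-a[P_{i-1}]
\]
is a weighted $0$-ovoid.
\end{lemma}
\begin{proof}
Put $U=U_i(y)$, and for $c\in\F_q$ consider the solid
\[
S_c=P_{i-1}\oplus X_i\oplus\la p_i'+y+cp_i\ra\subseteq U.
\]
For $c\ne d$ we have $S_c\cap S_d=S_c\cap L^\perp=P_{i-1}\oplus X_i$, and the only singular point of this space is $P_{i-1}$. Hence the sets $\cT_c=(\Q\cap S_c)\setminus\{P_{i-1}\}$ are pairwise disjoint subsets of $\cB_i(y)$.

We also have $S_c+S_d=S_c+L=U$, and so $S_c^\perp\cap S_d^\perp=S_c^\perp\cap L^\perp=U^\perp$. By Lemma \ref{lem_block}, the only singular point of $U^\perp$ is $P_i$. Hence the sets $\cT_c'=(\Q\cap S_c^\perp)\setminus\{P_i\}$ are pairwise disjoint and miss $L^\perp$. Since $Y_i=X_{i-1}$,
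\[
S_c^\perp\subseteq(P_{i-1}\oplus X_i)^\perp=L\oplus Y_i\oplus\la p_{i-1}'\ra=U_{i-1}(0).
\]
It follows that $\cT_c'\subseteq\cB_{i-1}(0)$.

By Lemma \ref{lem_sub}(i), $[S_c^\perp]-[S_c]=[\cT_c']-[\cT_c]+[P_i]-[P_{i-1}]$ is a weighted $0$-ovoid. Summing over $a$ distinct values of $c$ gives the result.
\end{proof}

\begin{proposition}\label{prop_large}
The quadric $\Q$ has an $m$-ovoid for every $m$ with $q\le m\le q^3$.
\end{proposition}
\begin{proof}
{\it Step 1. The parameters.} Write $m=jq+t$ with $0\le t\le q-1$. Then $1\le j\le q^2$, and $t=0$ if $j=q^2$. Put
\[
k=m-j=j(q-1)+t.
\]
For $1\le i\le q$, let $\varepsilon_i=1$ if $i\le t$ and $\varepsilon_i=0$ otherwise. We have $q-1\le k-\varepsilon_i\le q^3-q^2$ for all $i$.

Set $a_{q+1}=0$. For $i=q,q-1,\dots,1$ in turn, define integers $k_i$ and $a_i$ by
\begin{equation}\label{rec}
qk_i-a_i=k-\varepsilon_i-a_{i+1},\qquad 0\le a_i\le q-1.
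\end{equation}
The right side of this equation lies between $0$ and $q^3-q^2$. Hence $0\le k_i\le q^2-q$, and $k_i\ge 1$ whenever $a_i>0$. Summing \eqref{rec} over $i$ gives $q\sum_i k_i-a_1=qk-t$. Since $a_1$ and $t$ both lie in $\{0,\dots,q-1\}$, we obtain
\begin{equation}\label{sum}
a_1=t,\qquad k_1+\dots+k_q=k.
\end{equation}

{\it Step 2. The point sets.} For $1\le i\le q$, choose $k_i$ distinct blocks $\cB_i(y)$ with $y\ne0$, and let $\cD_i$ be their union. This is possible because $k_i\le q^2-1$. If $a_i>0$, apply Lemma \ref{lem_switch} with $a=a_i$ to one of these blocks. We get sets
\[
\cR_i\subseteq\cD_i,\qquad \cR_i'\subseteq\cB_{i-1}(0).
\]
If $a_i=0$, let $\cR_i=\cR_i'=\emptyset$.

The space $U_0(0)/P_0$ is isometric to $\la p_1,p_0'\ra\perp X$, where $\la p_1,p_0'\ra$ is hyperbolic and $X$ is anisotropic. So it meets the quadric $\Q^+(5,q)$ of $P_0^\perp/P_0$ in a $\Q^-(3,q)$. By Theorem \ref{packing} there is a $j$-ovoid $\cJ$ of that quadric disjoint from this section. Let $\cC$ be the set obtained from $\cJ$ in Lemma \ref{lem_cone}. Then $\cC\subseteq P_0^\perp\setminus U_0(0)$, so $\cC$ is disjoint from $L$, from $\cB_0(0)$ and from $\cA_1,\dots,\cA_q$. Therefore the sets
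\begin{equation}\label{disj}
L,\quad \cC,\quad \cD_1,\dots,\cD_q,\quad \cR_1',\dots,\cR_q'
\end{equation}
are pairwise disjoint.

{\it Step 3. The $m$-ovoid.} Consider the function
\begin{align*}
f={}&[\cC]-j(q-1)[P_0]+\sum_{i=1}^q\bigl([\cD_i]+k_i[L]-qk_i[P_i]\bigr)\\
&+\sum_{i=1}^q\bigl([\cR_i']-[\cR_i]+a_i[P_i]-a_i[P_{i-1}]\bigr).
\end{align*}
By Lemmas \ref{lem_cone}, \ref{lem_block} and \ref{lem_switch}, its sum over every generator is $j+\sum_ik_i=m$. By \eqref{rec} and \eqref{sum}, its values on $L$ are
\[
f(P_0)=k-j(q-1)-a_1=0,\qquad f(P_i)=k-qk_i+a_i-a_{i+1}=\varepsilon_i\quad(1\le i\le q).
\]
As the sets \eqref{disj} are pairwise disjoint, $f$ is the characteristic function of
\[
\{P_1,\dots,P_t\}\cup\cC\cup\bigcup_{i=1}^q\bigl((\cD_i\setminus\cR_i)\cup\cR_i'\bigr).
\]
This set is therefore an $m$-ovoid.
\end{proof}

The two constructions combine to give the main result.

\begin{theorem}\label{main}
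Let $q$ be a prime power, $n=q^3+q^2+q+1$ and $0<m<n$. Then $\Q^+(7,q)$ has an $m$-ovoid in each of the following cases:
\begin{enumerate}
\item[(i)] $q\le m\le n-q$;
\item[(ii)] $m$ is even;
\item[(iii)] $\Q^+(7,q)$ has an ovoid.
\end{enumerate}
In particular, if $q$ is a prime or $q\not\equiv1\pmod 6$, then $\Q^+(7,q)$ has an $m$-ovoid for every $m$ with $0<m<n$.
\end{theorem}
\begin{proof}
Since $n/2\le q^3$, case (i) follows from Proposition \ref{prop_large} by taking complements. In case (iii), Lemma \ref{lem_disj} provides the values $m<q$, and their complements provide the values $m>n-q$. The final assertion then follows from Theorem \ref{ovoids}, and so does (ii) for even $q$.

Let $q$ be odd. Unions of the $2$-ovoids of Proposition \ref{prop_two} give all even $m<q$. Since $n$ is even, their complements give all even $m>n-q$. Together with (i), this proves (ii).
\end{proof}

\section{Concluding remarks}\label{concluding}

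\subsection{The example of Pavese and Zou and the quadric $\Q(8,q)$}

For a $3\times3$ matrix $A$ over $\F_q$, let $c(A)$ be the sum of its principal $2\times2$ minors. The equation $c(A)=0$ defines the parabolic quadric $\Q(8,q)$ considered in \cite{PZ}, on which $\PGL(3,q)$ acts by conjugation. For $q\equiv1\pmod3$, the hyperplane $\tr(A)=0$ meets it in a $\Q^+(7,q)$. The $(q^2+q+1)$-ovoid of \cite[Theorem 3.3]{PZ} consists of the points of this section with $\det A=0$. We now extend that set to $\Q(8,q)$.

Let $q>2$. Choose $\kappa\in\F_q\setminus\{1\}$ such that $x^2-x+\kappa$ is irreducible over $\F_q$. This is possible: the polynomial is irreducible for $\lfloor q/2\rfloor$ values of $\kappa$, and for $q=3$ we can take $\kappa=2$. Put $\mu=\kappa/(\kappa-1)$ and
\[
\cN=\{\la A\ra\in\Q(8,q):\det(A-\mu\,\tr(A)I)=0\}.
\]

\begin{theorem}\label{parabolic}
For every prime power $q>2$, the set $\cN$ is a $(q^2+q+1)$-ovoid of $\Q(8,q)$. It admits $\PGL(3,q)$ and lies in no hyperplane.
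\end{theorem}
\begin{proof}
Invariance under conjugation is clear. For a point $\la v\ra$ of $\PG(2,q)$, let $U_v$ be the space of matrices with $Av=\mu\,\tr(A)v$. Note that $\mu/(1-\mu)=-\kappa$. So, in a basis starting with $v$, the elements of $U_v$ are the matrices
\begin{equation}\label{shape}
A=\begin{pmatrix}-\kappa s&b\\0&D\end{pmatrix},\qquad D=\begin{pmatrix}d_1&d_2\\d_3&s-d_1\end{pmatrix},
\end{equation}
with $b\in\F_q^2$ and $s,d_1,d_2,d_3\in\F_q$. For such a matrix,
\[
c(A)=\det D-\kappa s^2=-d_2d_3-(d_1^2-d_1s+\kappa s^2).
\]
Let $L_v\subseteq U_v$ be given by $D=0$. Then $L_v$ is a line of $\Q(8,q)$ and $U_v\subseteq L_v^\perp$. The hyperplane $U_v/L_v$ of $L_v^\perp/L_v$ meets the quotient quadric $\Q(4,q)$ in an elliptic quadric, so it meets every line of $\Q(4,q)$ in exactly one point.

If $G$ is a generator of $\Q(8,q)$, then the image of $G\cap L_v^\perp$ in $L_v^\perp/L_v$ is a line of $\Q(4,q)$. Hence $\dim(G\cap U_v)=1+\dim(G\cap L_v)$, that is, $[U_v]-q[L_v]$ is a weighted $1$-ovoid. Therefore
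\[
f=\sum_{\la v\ra\in\PG(2,q)}\bigl([U_v]-q[L_v]\bigr)
\]
is a weighted $(q^2+q+1)$-ovoid. It vanishes outside $\cN$, and we claim that it equals $1$ on $\cN$.

A matrix of rank one and trace zero lies in $q+1$ of the spaces $U_v$, and in exactly one $L_v$, namely the one for which $v$ spans its image. So $f=1$ at such a point. Let $\la A\ra$ be any other point of $\cN$. It lies in no $L_v$ and in at least one $U_v$. Write $A$ as in \eqref{shape}. Since $c(A)=0$, the characteristic polynomial of $D$ is $x^2-sx+\kappa s^2$. If $A$ lay in a second space $U_{v'}$, then $D$ would have an eigenvalue in $\F_q$, which forces $s=0$. But then $\tr(A)=0$ and $Av=Av'=0$, so $A$ has rank one and trace zero, a contradiction. This proves the claim.

The matrices of rank one and trace zero span the hyperplane $\tr(A)=0$. Taking for $D$ the companion matrix of $x^2-x+\kappa$ gives a point of $\cN$ with trace $1-\kappa\ne0$. Hence $\cN$ spans $\PG(8,q)$.
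\end{proof}

This proves \cite[Conjecture 4.2]{PZ}. The generators of a section $\Q^+(7,q)$ are generators of $\Q(8,q)$, so $\cN$ induces a $(q^2+q+1)$-ovoid on every such section. For $q\equiv1\pmod3$, the section $\tr(A)=0$ gives back \cite[Theorem 3.3]{PZ}.

\subsection{Hyperbolic quadrics of higher rank}

Proposition \ref{prop_two} is the case $e=1$ of the following statement.

\begin{proposition}
Let $q$ be odd and $e\ge1$. Then $\Q^+(4e+3,q)$ has $(q^e+1)/2$ pairwise disjoint $m$-ovoids with $m=2(q^e-1)/(q-1)$.
\end{proposition}
\begin{proof}
Carry out Subsection \ref{sec_fib} over $\F_r$, where $r=q^e$. Regard $W$ as a hyperbolic $\F_q$-space of dimension $4e$ with polar form $\Tr_{r/q}\circ B_W$. Let $\ell$ be an $\F_q$-subspace of dimension $2e$, with polar subspace $\ell^*$. Let $E_\alpha$ be the set of nonzero vectors representing points of $\cE_\alpha$. Denote by $N$ and $N^*$ the numbers of vectors in $\ell\cap E_\alpha$ and $\ell^*\cap E_{\nu/\alpha}$.

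Let $\psi$ be the composite of $\Tr_{r/q}$ with a nontrivial additive character of $\F_q$. For $z\ne 0$, the plane $B_W(\cdot,z)=0$ is tangent to $\cE_\alpha$ exactly when $z\in E_{\nu/\alpha}$, by the proof of Lemma \ref{lem_fib}. Otherwise it meets $\cE_\alpha$ in $r+1$ points. Hence
\[
\sum_{w\in E_\alpha}\psi(B_W(w,z))=
\begin{cases}
(r-1)(r^2+1)&\text{if }z=0,\\
r-1-r^2&\text{if }z\in E_{\nu/\alpha},\\
r-1&\text{otherwise.}
\end{cases}
\]
Summing over the $r^2$ vectors $z\in\ell^*$ gives $r^2N=2r^2(r-1)-r^2N^*$. So $N+N^*=2(r-1)$, and these vectors represent $2(r-1)/(q-1)$ points over $\F_q$.

With this identity in place of \eqref{two}, the proof of Proposition \ref{prop_two} applies to $W\perp X\perp Y$. The only change is that $G\cap Y^\perp$ and $G\cap X^\perp$ now have dimension $2e$.
\end{proof}

\subsection{The remaining parameters}

Theorem \ref{main} leaves a pair $(q,m)$ undecided only if $q\equiv1\pmod6$ is not a prime, $m$ is odd, and $\min(m,n-m)<q$. The smallest such field has order $25$. By part (iii) of the theorem, a single ovoid would settle all these values for a given $q$. The existence of ovoids over these fields is a long-standing question, which we have not been able to answer; see \cite{BDGT} for the known examples and for restrictions on ovoids of low degree. Since $2$-ovoids always exist, the following weaker question seems a natural next step.

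\begin{problem}
Does $\Q^+(7,q)$ have a $3$-ovoid for every prime power $q$?
\end{problem}

\end{document}
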